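\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{The optimal exponent for covering selfish machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the minimum load of $m$ selfish related machines can be
approximated when $m$ is part of the input. We give a deterministic monotone
approximation scheme that schedules $n$ jobs in time
$O(n)+2^{O(\eps^{-1}\log^3(2/\eps))}m^{O(1/\eps)}$, and we compute truthful
payments within the same bound.

We also prove that the exponent $O(1/\eps)$ is optimal under the Exponential
Time Hypothesis, and that there is no efficient polynomial time approximation
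scheme (EPTAS) unless $\mathrm{FPT}=\mathrm{W}[1]$. These lower bounds do not
require monotonicity. They separate machine covering from makespan
minimization, which has an EPTAS on related machines. Finally, we give a
monotone EPTAS for any number of machines with a bounded speed ratio.
\end{abstract}

\section{Introduction}

A scheduler that does not own its machines has to ask the owners how fast the
machines are, and an owner will misreport if this is profitable. The scheduler
is thus confined to algorithms under which lying does not pay. One would like
to know what this restriction costs, both in the quality of the schedule and
in the time needed to find it. For machine covering, the question about
quality has been answered. This paper deals with the question about time.

\vspace{10pt}
{\bf Truthful mechanisms} for related machines were characterized by Archer
and Tardos~\cite{AT}. An algorithm is \emph{monotone} if a machine that raises
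its reported speed, while all other reports stay fixed, never receives less
work. Exactly the monotone algorithms can be combined with payments that make
truthful reporting a dominant strategy. Write $\beta_i$ for the bid of machine
$i$, which is the inverse of its reported speed, and $W_i(\beta)$ for its
work. Up to a term that does not depend on $\beta_i$, the payment is
\begin{equation}\label{eq:pay}
\beta_iW_i(\beta)-\int_0^{\beta_i}W_i(u,\beta_{-i})\,du .
\end{equation}

\paragraph{Problem definition}
An instance $I$ consists of $n$ jobs with public sizes $p_j>0$ and $m$
machines with private speeds $s_i>0$. Its binary length is $|I|$. Every job
must be assigned to a machine. The \emph{work} $W_i$ of machine $i$ is the
total size of its jobs, and its \emph{load} is $W_i/s_i$. We maximize the
\emph{cover} $\min_i W_i/s_i$, whose optimal value is $\OPT$. A
$(1+\eps)$-approximation achieves a cover of at least $\OPT/(1+\eps)$. A
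polynomial time approximation scheme (PTAS) is an EPTAS if it runs in time
$f(\eps)|I|^{O(1)}$ for a computable function $f$.

\paragraph{Previous results}
Without incentives, covering has an EPTAS on identical machines
\cite{Woe,AAWY} and a PTAS on related machines~\cite{AE,ES}. For other
objectives, related machines do admit an EPTAS. This holds for the
makespan~\cite{J10} and for $\ell_p$ norms~\cite{EL}. The latest scheme for
the makespan takes time $2^{O(\eps^{-1}\log(1/\eps))}+O(n)$~\cite{J26}.

Epstein and van Stee~\cite{EvS} initiated the study of covering with selfish
machines. For constant $m$ they gave a monotone PTAS whose running time is
linear in $n$, as well as a monotone FPTAS. Both are exponential in $m$. For
general $m$ they obtained the ratio $\min(m,(2+\eps)s_{\max}/s_{\min})$.
Dhangwatnotai et al.~\cite{DDDR} gave a randomized PTAS that is truthful in
expectation, and Christodoulou, Kov\'acs and van Stee~\cite{CKS} gave a
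deterministic monotone $(2+\eps)$-approximation.

The work closest to ours is the deterministic monotone PTAS for general $m$ of
Epstein, Levin and van Stee~\cite{ELS}. It uses dynamic programming over
windows of $\Theta(\eps^{-1}\log(1/\eps))$ size classes. Keeping a job count
for every class of a window puts this quantity in the exponent of $n$.

\paragraph{Our results}
Theorem~\ref{th:ptas} gives a monotone PTAS with running time
$O(n)+f(\eps)m^{O(1/\eps)}$. It is linear in $n$, like the scheme
of~\cite{EvS}, but polynomial in $m$, and its exponent is smaller than that
of~\cite{ELS}. To our knowledge, the exponent is new even for non-selfish
machines. The main point is that exact job counts are needed for only
$O(1/\eps)$ classes. For the other classes, counts with few significant bits
suffice.

One might hope for a monotone EPTAS instead. Theorem~\ref{th:lb} rules out any
EPTAS, monotone or not, unless $\mathrm{FPT}=\mathrm{W}[1]$. It also shows
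that under the Exponential Time Hypothesis (ETH) the exponent must be
$\Omega(1/\eps)$. Under ETH, the best exponent is therefore $\Theta(1/\eps)$
both with and without incentives. We do not claim that our factor $f(\eps)$ is
optimal.

The hard instances have widely differing speeds. Theorem~\ref{th:eptas} shows
that this is necessary, by giving a monotone EPTAS for every fixed bound on
the speed ratio.

\paragraph{Conventions}
If $n<m$ then $\OPT=0$, and we give all jobs to a fixed machine. So we assume
$n\ge m$. Logarithms are binary unless a base is shown. In
Theorem~\ref{th:ptas} we count arithmetic operations, including
$\lfloor x\rfloor$ and $\lfloor\log x\rfloor$, on numbers of polynomial
length. Let $0<\eps\le1$, and fix an integer $r$ such that
\[
\delta=2^{1-r}\in(\eps/80,\eps/40].
\]
The total size of a job set $X$ is $p(X)$. The parts of a partition of jobs
are called \emph{bundles}, and the work of a bundle is its total size. One
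partition \emph{$\alpha$-dominates} another if their bundles can be matched
one to one so that each bundle of the first has at least $\alpha$ times the
work of its partner.

We often use the following \emph{cutting rule}. Lay items end to end on a
segment $(0,A]$ that is divided into intervals, and give each item to the
interval that contains its right endpoint. If all items meeting $(0,y]$ have
length at most $\ell$, then an interval $(x,y]$ receives a total length within
$\ell$ of $y-x$.

\section{PTAS for arbitrary $m$}\label{sec:ptas}

We build a collection of partitions without looking at the speeds, and then
optimize over it exactly. Section~\ref{sec:range} explains why this is
monotone, and Section~\ref{sec:merge} makes the number of jobs polynomial in
$m/\eps$. Sections~\ref{sec:family} and~\ref{sec:structure} are the main part.
They show that a nearly optimal partition can be built one scale at a time, so
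that the set of used jobs always belongs to a small family.
Section~\ref{sec:tier} treats a single scale, and Section~\ref{sec:alg}
combines these parts into the following result.

\begin{theorem}\label{th:ptas}
Machine covering on any number of related machines has a deterministic
monotone $(1+\eps)$-approximation with running time
\[
O(n)+2^{O(\eps^{-1}\log^3(2/\eps))}\,m^{O(1/\eps)} .
\]
The payments~\eqref{eq:pay} can be computed within the same bound.
\end{theorem}

Put $\Lambda=2^{r^3/\delta}m^{1/\delta}$. The time bound to be proved is
$O(n)+\Lambda^{O(1)}$.

\subsection{Choosing from a fixed range}\label{sec:range}

A \emph{range} is an ordered list of partitions of the jobs into $m$ nonempty
bundles, which does not depend on the speeds. The \emph{sorted assignment} of
a partition gives the $i$th smallest bundle to the $i$th slowest machine. Ties
are broken by the smallest job index and by the machine index, respectively.
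By the usual exchange argument, no other assignment of the same bundles has a
larger cover. The idea of the next lemma is standard
\cite{AT,AAS,DDDR,ELS}.

\begin{lemma}\label{lem:mono}
The algorithm that outputs the sorted assignment of the first partition of
maximum cover in a range is monotone.
\end{lemma}
\begin{proof}
Suppose that one speed rises from $s$ to $s'$ and the order of the machines
stays valid. Let $\Pi,\Pi'$ be the partitions chosen before and after, and let
$W,W'$ be the works of this machine. Let $v$ and $v'$ denote covers under the
old and new speeds. If $W'<W$, then $v'(\Pi)\le v'(\Pi')\le W'/s'<W/s'$. So
the cover of $\Pi$ is attained on another machine, and
\[
v(\Pi)=v'(\Pi)\le v'(\Pi')\le v(\Pi')\le v(\Pi).
\]
Both partitions are then optimal for both speed vectors. The tie-breaking rule
gives $\Pi=\Pi'$, a contradiction.

Any increase of a speed is composed of such steps and of steps in which the
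machine passes another machine of equal speed. A step of the latter kind does
not change the sorted speed vector, and hence does not change the partition.
The machine moves to a bundle that is at least as large.
\end{proof}

\subsection{Merging jobs}\label{sec:merge}

The following is a variant of the job reduction of~\cite{EvS}.

\begin{lemma}\label{lem:merge}
In time $O(n)$, and without using the speeds, the jobs can be merged into
$N=O(m^2/\delta)$ jobs so that every partition into $m$ bundles is
$(1-\delta)$-dominated by a partition of the merged jobs.
\end{lemma}
\begin{proof}
Let $K=4m^2/\delta$, and assume $n>K$. Use linear time selection to find the
$K$ largest jobs, which we keep. Let $q$ be the smallest size among them, let
$A$ be the total size of the other jobs, and put $g=\max(q,A/K)$. Scan the
other jobs, closing a group whenever its size reaches $g$. There are at most
$K+1$ groups. All have size in $[g,2g)$, except that the last may be smaller.
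Each group becomes one job. Whether $g=q$ or $g=A/K$, at least $K/2$ jobs now
have size at least $g$.

Given a partition, leave the kept jobs in place and replace the others by
groups, using the cutting rule. Each bundle loses at most $2g$. Some bundle
now has at least $2m/\delta$ jobs of size at least $g$. Remove the $2m$
smallest of these, which make up at most a $\delta$ fraction of its work. Give
two of them to each bundle, including the one they came from.
\end{proof}

For the rest of Section~\ref{sec:ptas} we work with the $N$ merged jobs,
sorted by size with ties broken by index.

\subsection{A small family of job sets}\label{sec:family}

\emph{Octave} $b$ is the set $O_b$ of jobs with size in $[2^b,2^{b+1})$.
Dividing this interval into $1/\delta$ equal half-open parts divides the
octave into \emph{classes}. For $1\le j\le r$, we group these classes into
\emph{$j$-blocks} of $2^{\lfloor j/2\rfloor}$ consecutive classes each.

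An integer is \emph{round} if it equals $z2^e$ for integers $e\ge0$ and
$0\le z\le2/\delta$. For every integer $u\ge0$, deleting low-order bits gives
a round number in $[(1-\delta)u,u]$. The number of round numbers up to $N$ is
$Q=O(\delta^{-1}\log (2N))$.

Let $Y\subseteq O_b$. A subset $X\subseteq Y$ is \emph{$j$-regular in $Y$} if
it satisfies two conditions.
\begin{itemize}
\item In each class, $X$ is an initial segment of the jobs of $Y$.
\item Each $j$-block has a \emph{pivot} class. In the lower classes of the
block, $X$ contains all jobs of $Y$. In each higher class of the block, $X$
contains a round number of jobs.
\end{itemize}
For $0\le d<r$, a \emph{$d$-remainder} of $O_b$ is any set $Y_d$ obtained as
follows. Start with $Y_r=O_b$. For $j=r,r-1,\dots,d+1$, choose a set $X_j$
that is $j$-regular in $Y_j$, and let $Y_{j-1}=Y_j\setminus X_j$.

The \emph{tier} of a bundle of work $T$ is $\lfloor\log T\rfloor$. It belongs
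to the set $\T$ of integers $t$ such that some octave in $[t-\log N-1,t]$ is
nonempty. Note that $|\T|=O(N\log(2N))$.

The family $\F$ consists of $\emptyset$ and all sets $U$ of the following
form. Choose $t\in\T$ and an integer $a\le t-r$ such that $a=t-r$ or
$O_a\neq\emptyset$. Then $U$ is the union of
\begin{enumerate}
\item[(F1)] all octaves below $a$;
\item[(F2)] one $\min(t-b,r-1)$-remainder of $O_b$, for each $b\ge a$ in
$[a,a+r)\cup(t-2r,t]$;
\item[(F3)] an initial segment of those jobs of $O_a$ that were not taken in
(F2).
\end{enumerate}

\begin{lemma}\label{lem:count}
The family $\F$ can be listed in time $\Lambda^{O(1)}$.
\end{lemma}
\begin{proof}
A $j$-regular subset of a given set is specified by at most $1/\delta$ round
numbers, together with a pivot and its job count for each of the
$2^{-\lfloor j/2\rfloor}/\delta$ blocks. Multiplying over $j>d$, the number of
choices for a $d$-remainder is at most
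\[
Q^{r/\delta}\,\bigl((N+1)/\delta\bigr)^{O(2^{-d/2}/\delta)} .
\]
At most $3r$ octaves occur in (F2). The sum of $2^{-d/2}$ over these octaves
is at most $\sum_{d\ge0}2^{-d/2}+3r2^{-(r-1)/2}=O(1)$. Including the choices
of $t$, $a$ and (F3), there are $Q^{3r^2/\delta}(N/\delta)^{O(1/\delta)}$
choices in all.

Put $x=\log\log(2N)$. Then $\log Q=O(r+x)$, and
$r^2x\le r^3+x^3=O(r^3+\log N)$. The bound follows since $N=O(m^2/\delta)$.
\end{proof}

\subsection{Restructuring a partition}\label{sec:structure}

\begin{lemma}\label{lem:structure}
Consider a partition with works $T_1,\dots,T_m>0$, and put
$t_i=\lfloor\log T_i\rfloor$. There is a partition $B_1,\dots,B_m$ such that
\[
(1-10\delta)T_i\le p(B_i)\le 3T_i\quad\text{for all }i,
\]
and $U_t=\bigcup_{i:\,t_i\le t}B_i$ belongs to $\F$ for every
$t\in\{t_1,\dots,t_m\}$.
\end{lemma}

The weak upper bound is deliberate. It does no harm to the cover, and it
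allows the exchanges in Step~2 below. Step~1 adapts the idea of~\cite{ELS}
that very small jobs can be rearranged so that only a few scales matter at any
time.

\begin{proof}
Throughout this proof, the tier of bundle $i$ means its original tier $t_i$.

\medskip\noindent\emph{Step 1: cores and free jobs.}
Consider disjoint job sets $C_1,\dots,C_m$, called \emph{cores}, such that
$p(C_i)\le T_i$ and $C_i$ uses only octaves in $(t_i-r,t_i]$. Jobs outside the
cores are \emph{free}. Put $v_i=T_i-p(C_i)$ and $V(t)=\sum_{i:\,t_i\le t}v_i$.
Let $F(b)$ be the total size of the free jobs in octaves up to $b$. We call
the cores \emph{feasible} if
\begin{equation}\label{eq:hall}
V(t)\le F(t-r)\quad\text{for every integer }t.
\end{equation}
Feasible cores exist: let $C_i$ consist of the jobs of the given bundle $i$ in
octaves above $t_i-r$. Fix feasible cores with as few nonempty cores as
possible. The quantities $v_i$, $V$ and $F$ refer to this choice from now on.
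Define the non-decreasing function
\[
Z(t)=\min\{V(t)+\delta2^t,\;F(t-r)\}.
\]
It will be the amount of free work handed to the tiers up to $t$. We have
$V(t)\le Z(t)\le V(t)+\delta2^t$. At the highest tier, both $V$ and $Z$ equal
the total size of the free jobs.

For a given $t$, let $a=a(t)$ be the largest integer with $a\le t-r$ and
$F(a-1)\le Z(t)$. Then
\begin{equation}\label{eq:a}
F(a-1)\le Z(t)\le F(a).
\end{equation}
If $a<t-r$, then $Z(t)<F(a)\le F(t-r)$. In that case $O_a\ne\emptyset$ and
$F(a)>V(t)+\delta2^t$.

\begin{claim}\label{cl:gap}
All jobs in the octaves $b$ with $a+r\le b\le t-2r$ are free.
\end{claim}
\noindent
Suppose that such a job lies in $C_i$. Then $a+r\le t_i\le t-r$, and in
particular $a<t-r$. Make all jobs of $C_i$ free, and
consider~\eqref{eq:hall} at an integer $t'$. For $t'<t_i$ its left side is
unchanged. For $t'\ge t_i+r$ both sides grow by $p(C_i)$. For
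$t_i\le t'<t_i+r$ we use $p(C_i)<2^{t_i+1}\le\delta2^t$ to get
\[
F(t'-r)\ge F(a)>V(t)+\delta2^t\ge V(t')+p(C_i).
\]
So the cores remain feasible. This contradicts their choice and proves the
claim.

\medskip\noindent\emph{Step 2: exchanges within an octave.}
Fix an octave $b$, and think of each of its jobs as occupying a slot. A slot
of core $i$ has \emph{depth} $t_i-b\in\{0,\dots,r-1\}$. A slot of a free job
has depth $r$. We permute the jobs among the slots in phases
$j=r,r-1,\dots,1$. In phase $j$, let $Y_j$ be the set of jobs in slots of
depth at most $j$, and let $X_j$ be the current set of jobs in slots of depth
$j$. The phase moves only jobs of $Y_j$, and makes $X_j$ a $j$-regular subset
of $Y_j$.

Suppose that $X_j$ starts with $u_h$ jobs in class $h$. Choose a round number
$u_h'\in[(1-\delta)u_h,u_h]$, and mark $u_h-u_h'$ of these jobs. In total, at
most $\delta|X_j|$ jobs are marked. For $j<r$ we choose the marks so that a
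core with $g$ jobs in $X_j$ gets at most $\lceil\delta g\rceil$ marks. This is
a bipartite flow problem between classes and cores, with integer demands and
capacities. Marking each job of class $h$ to the extent
$(u_h-u_h')/u_h\le\delta$ is a fractional solution, so there is an integral
one.

In each $j$-block, repeat the following. Take a marked job from the highest
class that has one, and a job of $Y_j\setminus X_j$ from the lowest class that
has one. If both exist and the second class is strictly lower than the first,
exchange the two jobs and erase the mark. Otherwise stop.

If the block has no job of $Y_j\setminus X_j$, let its top class be the pivot.
Otherwise, let the pivot be the lowest class that meets $Y_j\setminus X_j$ at
the end. Below the pivot, $X_j$ contains all jobs of $Y_j$. The lowest class
meeting $Y_j\setminus X_j$ never decreases during the process, so no job above
the pivot has entered $X_j$. Also, no mark remains above the pivot. Hence each
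class $h$ above the pivot has exactly $u_h'$ jobs of $X_j$. We finish the
phase by exchanging jobs of $X_j$ for earlier jobs of $Y_j\setminus X_j$ in
the same class, as long as possible. Now $X_j$ is $j$-regular in $Y_j$.

After all phases, the jobs in slots of depth at most $d$ therefore form a
$d$-remainder of $O_b$, for every $d<r$.

We next bound the losses. The size of the job in a slot of depth $j$ can only
grow before phase $j$, and it is fixed afterwards. In phase $j$ it drops by at
most $\delta2^b$ if the job is unmarked, and by at most
$\delta2^{\lfloor j/2\rfloor}2^b\le2^b$ if it is marked. Slots of depth $0$
lose nothing. So if core $i$ has $g$ slots in octave $b=t_i-j$, where
$j\ge 1$, its loss there is at most
\[
g\delta2^b+(\delta g+1)\,\delta2^{\lfloor j/2\rfloor}2^b
\le 2\delta g2^b+\delta2^{t_i-j/2}.
\]
Since $\sum_{j\ge1}2^{-j/2}<3$, core $i$ loses at most $5\delta T_i$ over all
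octaves. Its size at most doubles, because every slot keeps a job of the same
octave. The total size of the free jobs of each octave is multiplied by a
factor in $[1-2\delta,1]$.

\medskip\noindent\emph{Step 3: handing out the free jobs.}
For each nonempty tier $t$, take the interval $(Z(t^-),Z(t)]$, where $t^-$ is
the preceding nonempty tier. For the lowest tier, the interval starts at $0$.
Its length is within $\delta2^t$ of $\sum_{i:\,t_i=t}v_i$. Divide it among the
bundles of the tier so that the length for bundle $i$ is within $\delta2^t$ of
$v_i$.

Lay the new free jobs of octave $b$ in sorted order on $(F(b-1),F(b)]$,
stretched by a common factor so that they fill it. This factor lies between
$1$ and $1/(1-2\delta)\le2$. Apply the cutting rule, and let $B_i$ consist of
the new core $i$ and the free jobs that its interval receives.

As $Z(t)\le F(t-r)$, all jobs that meet $(0,Z(t)]$ have size below
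$\delta2^t$, and stretched length below $2\delta2^t$. So bundle $i$ receives a
stretched length within $3\delta T_i$ of $v_i$. The true size of these jobs is
between $v_i-5\delta T_i$ and $v_i+3\delta T_i$. Adding the core gives both
bounds on $p(B_i)$.

Finally, consider $U_t$ and $a=a(t)$. By~\eqref{eq:a}, $U_t$ contains all free
jobs below octave $a$, an initial segment of the free jobs of octave $a$, and
no other free jobs. In an octave $b\le t$, its core jobs are those in slots of
depth at most $\min(t-b,r-1)$. For $b<a$ these are all the core jobs of the
octave. There are no such jobs for $a+r\le b\le t-2r$, by Claim~\ref{cl:gap},
and $U_t$ has no jobs above octave $t$. Thus $U_t$ has the form (F1)--(F3).
\end{proof}

\subsection{Partitioning a single tier}\label{sec:tier}

Within one tier there are few possible patterns of approximate works, and we
can store one partition for each. This combines the enumeration idea
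of~\cite{AAS,EvS} with a configuration program as in~\cite{AAWY}. We use a
result of Eisenbrand and Weismantel~\cite{EW}. An integer program $Ax=y$,
$x\ge0$, where $A$ has $h$ rows and integer entries of absolute value at most
$\Delta$, can be solved in time $(h\Delta)^{O(h)}$ times a polynomial in
$\|y\|_\infty$ and the number of variables.

\begin{lemma}\label{lem:tier}
Given a job set $X$ and an integer $t$, we can compute in time
$\Lambda^{O(1)}$ a list $\LL(X,t)$ of partitions of $X$ with the following
properties. All works in these partitions lie in $[2^{t-2},2^{t+4})$. Every
partition of $X$ into at most $m$ bundles with works in $[2^{t-1},2^{t+3})$ is
$(1-7\delta)$-dominated by a member of the list.
\end{lemma}
\begin{proof}
Scale so that $2^t=1$. If a job has size at least $8$, return the empty list.
Round each job of size at least $\delta$ down to the left end of its class.
This leaves $O(r/\delta)$ sizes. Replace the smaller jobs, of total size $S$,
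by $\lfloor S/\delta\rfloor$ placeholders of size $\delta$. The \emph{grade}
of a bundle of rounded work $R$ is $\delta\lfloor R/\delta\rfloor$.

Enumerate the $(m+1)^{O(1/\delta)}$ ways to prescribe a number of bundles for
each grade in $[3/8,9]$, with at most $m$ bundles in total. For each of them,
look for a matching partition of the rounded jobs and placeholders. This is an
integer program with one variable for each possible content of a bundle, and
one equation for each item type and each grade. It has $2^{O(r^2/\delta)}$
variables, $O(r/\delta)$ rows, entries $O(1/\delta)$ and right-hand sides at
most $N$. So it is solved in time $\Lambda^{O(1)}$.

If there is a solution, restore the rounded jobs, and replace the placeholders
by the small jobs using the cutting rule. Here the last interval is extended
by less than $\delta$, so that it ends at $S$. Put the result on the list. A
bundle of grade $g$ ends up with work between $g-\delta\ge1/4$ and
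$(1+\delta)(g+\delta)+2\delta<16$.

Now take a partition with works $W_i\in[1/2,8)$. Distributing the placeholders
by the cutting rule gives rounded works in
$[(1-\delta)W_i-\delta,W_i+\delta]$, so the grades lie in $[3/8,9]$. The list
therefore has a partition for these grades. Its works are at least
$(1-\delta)W_i-3\delta\ge(1-7\delta)W_i$.
\end{proof}

\subsection{The algorithm and its running time}\label{sec:alg}

A \emph{stage} is a tuple $(t,U,U',\Pi,k)$, where $t\in\T$, the sets
$U\subsetneq U'$ belong to $\F$, $\Pi\in\LL(U'\setminus U,t)$ and
$0\le k\le m-|\Pi|$. A \emph{chain} is a sequence of stages with strictly
increasing $t$ that satisfies three conditions.
\begin{itemize}
\item The first stage has $U=\emptyset$ and $k=0$.
\item The values $U$ and $k$ of each later stage equal the values $U'$ and
$k+|\Pi|$ of its predecessor.
\item In the last stage, $U'$ contains all jobs and $k+|\Pi|=m$.
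\end{itemize}
A chain defines a partition of the jobs into $m$ bundles. We number the stages
independently of the speeds and order the chains lexicographically. This is
our range. The algorithm is shown in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
Input: job sizes, reported speeds, and $\eps$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Merge the jobs as in Lemma~\ref{lem:merge}.
\item Compute $\F$, the lists $\LL(U'\setminus U,t)$, and all stages.
\item Find the first chain of maximum cover, using the exact works.
\item Output the sorted assignment of its partition, and undo the merging.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{\label{fig:alg}A monotone PTAS for arbitrary $m$}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:ptas}]
Monotonicity follows from Lemma~\ref{lem:mono}. For the ratio, apply
Lemmas~\ref{lem:merge} and~\ref{lem:structure} to an optimal partition. The
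bundles with $t_i=t$ then have works in $[2^{t-1},2^{t+3})$, so
Lemma~\ref{lem:tier} applies to each tier. We obtain a chain with cover at
least
\[
(1-\delta)(1-10\delta)(1-7\delta)\OPT\ge(1-18\delta)\OPT\ge\OPT/(1+\eps).
\]

There are $\Lambda^{O(1)}$ stages, and it remains to implement step~3. If one
stage is at least six places before another in a chain, then all its bundles
are smaller than all bundles of the other. Hence the rank of a bundle in the
whole partition is determined by its own stage and the five stages on either
side. It is the rank among the bundles of these stages, plus the value $k$ of
the earliest of them.

Pad the chains with five blanks at each end. Form a directed graph whose nodes
are the sequences of eleven entries that have a stage in the middle and obey
the rules for consecutive entries of a padded chain. Arcs correspond to shifts
by one place. The graph is acyclic and has size $\Lambda^{O(1)}$. Chains
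correspond exactly to paths from a node that begins with five blanks to a node
that ends with five blanks. Each node determines which machines receive the
bundles of its middle stage. Let its value be the least load of these
machines. The cover of a chain is then the least value on its path.

Compute the maximum cover by dynamic programming. Delete the nodes of smaller
value, and then the nodes from which no final node can be reached. The first
optimal chain can now be read off greedily. The total time is
$O(n)+\Lambda^{O(1)}$.

For the payments, note that the output depends on the bids only through their
order and through comparisons between numbers $W\beta_j$, where $W$ is a work
that occurs in some stage. So $W_i(u,\beta_{-i})$ is constant between
consecutive points of the form $u=\beta_jW/W'$, where $j\ne i$ and $W,W'$ are
such works. There are $\Lambda^{O(1)}$ points of this form. Repeating step~3
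once for each interval evaluates~\eqref{eq:pay}.
\end{proof}

\section{Lower bounds for arbitrary $m$}\label{sec:lb}

In this section the speeds are public. Section~\ref{sec:vs} introduces a
knapsack-type problem in dimension $k$. Section~\ref{sec:instance} encodes it
as a covering instance, and Section~\ref{sec:gap} shows that accuracy
$\Theta(1/k)$ is enough to solve that instance. Recall that ETH asserts that
for some $\eta>0$, 3-SAT with $z$ variables cannot be solved in time
$O(2^{\eta z})$.

\begin{theorem}\label{th:lb}
Machine covering on related machines has no EPTAS unless
$\mathrm{FPT}=\mathrm{W}[1]$. Under ETH there is a constant $\gamma>0$ such
that, for every sufficiently small fixed $\eps>0$, no $(1+\eps)$-approximation
runs in time $O(|I|^{\gamma/\eps})$.
\end{theorem}

\subsection{Selecting vectors}\label{sec:vs}

In \textsc{Vector Selection} we are given
$a_1,\dots,a_\nu,c\in\mathbb Z_{\ge0}^k$ and an integer $0\le\kappa\le\nu$,
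all in unary. The question is whether some $\kappa$ of the vectors $a_q$ have
sum at most $c$ in every coordinate. The next lemma uses standard encodings,
which we include for completeness.

\begin{lemma}\label{lem:vs}
\textsc{Vector Selection} is $\mathrm{W}[1]$-hard with parameter $k$. Under
ETH there is $\gamma'>0$ such that, for every fixed even $k\ge2$, instances of
length $S$ cannot be solved in time $O(S^{\gamma'k})$.
\end{lemma}
\begin{proof}
We can demand that the sum be equal to $c$, at the price of doubling the
dimension. Let $M$ be the largest entry. For each coordinate $i$, add a
coordinate with entries $M-a_{q,i}$ and capacity $\kappa M-c_i$. (If this
capacity is negative, the answer is no.)

For the first statement we reduce from \textsc{Multicolored Clique}, which is
$\mathrm{W}[1]$-hard with the number $g$ of colors as
parameter~\cite{FHRV}. Number the vertices $1,\dots,z$. Create a vector for
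each vertex and for each edge between different colors, and let
$\kappa=g+\binom g2$. Coordinates with target $1$ force the selection of one
vertex of each color and one edge for each pair of colors. For each ordered
pair $(\alpha,\alpha')$ of distinct colors, add a coordinate with target $z$.
In it, a vertex $x$ of color $\alpha$ has entry $x$. An edge between these two
colors whose endpoint of color $\alpha$ is $x$ has entry $z-x$. All other
entries are $0$. The targets are met exactly when the selection is a clique,
and the dimension is $O(g^2)$.

For the second statement, consider 1-in-3-SAT without negations, with $z$
clauses. Under ETH it cannot be solved in time $O(2^{\eta' z})$ for some
$\eta'>0$. This follows from the sparsification lemma~\cite{IPZ} and the
linear size reduction from 3-SAT~\cite{Sch}. Divide the clauses evenly into
$k/2$ groups. Use one coordinate per group, written in base $4$ with one digit
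per clause. The vector of a variable has digit $1$ for each clause containing
it, and the target has all digits equal to $1$. No carries can occur. Trying
all $\kappa$, we decide the formula by $O(z)$ instances of dimension $k$ and
length $z^{O(1)}2^{4z/k}$. So any $\gamma'<\eta'/4$ works.
\end{proof}

\subsection{The covering instance}\label{sec:instance}

Take an instance of \textsc{Vector Selection} with $\nu\ge2$. Put
$c_0=\nu-\kappa$, $H=10^6k$ and $L=\sum_q(1+\|a_q\|_1)$. Divide the
\emph{positions} $1,\dots,L$ into consecutive runs, one of length
$1+\|a_q\|_1$ for each vector $a_q$. The highest position of a run is
unlabeled. Of the other positions in the run of $a_q$, exactly $a_{q,i}$ get
the label $i$, for $i=1,\dots,k$.

A \emph{type} is a pair $(\ell,i)$, with \emph{level} $\ell\ge1$ and
\emph{color} $i\in\{0,\dots,k\}$. Its \emph{base size} is $16^\ell(H+300i)$.
Each machine has two or three \emph{slots}, each of which has a type. Its
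speed is the sum of the base sizes of its slots plus a \emph{surplus}. The
machines are as follows.

\begin{center}
\small
\begin{tabular}{llll}
machine & number & slots & surplus\\ \hline
choice & one per unlabeled position $x$ & $(2x-1,0),\ (2x,0)$ & $16^{2x-1}$\\
transfer & one per position $x$ with label $i$ &
 $(2x-1,0),\ (2x,i),\ (2x+1,0)$ & $17\cdot16^{2x-1}$\\
link & $c_i$ for each $x<L$ and $0\le i\le k$ & $(2x,i),\ (2x+2,i)$ & $16^{2x}$
\end{tabular}
\end{center}

There are as many jobs of each type as there are slots of that type. A job of
type $(\ell,i)$ is either \emph{short}, with size equal to the base size, or
\emph{long}, with size larger by $16^\ell$. For each position $x$, exactly one
job of type $(2x-1,0)$ is long, and exactly $c_i$ jobs of type $(2x,i)$ are
long. There are enough jobs for this because $L\ge2$. The construction takes
polynomial time.

An assignment is \emph{proper} if each machine gets exactly one job for each
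of its slots, of the type of that slot. In a proper assignment, a choice or
link machine has load at least $1$ if and only if it has a long job. A
transfer machine has load at least $1$ if and only if its highest job is long
or both of its other jobs are long. Informally, the link machines carry $k+1$
counters through all the levels, and the other machines draw on these
counters.

\begin{lemma}\label{lem:equiv}
There is a proper assignment with cover at least $1$ if and only if the
\textsc{Vector Selection} instance has a solution.
\end{lemma}
\begin{proof}
Take such an assignment. The even levels have $Lc_i$ long jobs of color $i$,
and the link machines take at least $(L-1)c_i$ of them. At most $c_i$ are left
for the other machines. For $i=0$, this means that at least $\kappa$ choice
machines hold the long job of their odd level. Consider one of them, at
position $x$. If position $x-1$ is in the same run, the transfer machine there
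has a short job at level $2x-1$. It must therefore take long jobs at levels
$2x-2$ and $2x-3$. The same argument continues down the run. So the run of
$a_q$ uses $a_{q,i}$ long jobs of each color $i\ge1$. The vectors of these
runs have sum at most $c$.

Conversely, take a solution. In the run of a selected vector, give the choice
machine the long job of its odd level, and give each transfer machine long
jobs for its two lower slots. In every other run, give each machine a long job
for its highest slot. No long job of an odd level is used twice.

Fix a color $i\ge0$. Let $u_x$ be the number of long jobs of type $(2x,i)$
used so far, and put $S_x=u_1+\dots+u_x$ and $S_0=0$. Then $S_x\le c_i$. Among
the $c_i$ link machines for $x$ and $i$, let $S_x$ take a long job for the
upper slot, and let the others take one for the lower slot. For $x<L$ this
uses $S_{x-1}+u_x+(c_i-S_x)=c_i$ long jobs of type $(2x,i)$ in total. For
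$x=L$ it uses $S_L\le c_i$. Fill the remaining slots with the remaining jobs
of their types.
\end{proof}

\subsection{Nearly optimal assignments are proper}\label{sec:gap}

\begin{lemma}\label{lem:rigid}
An assignment with cover greater than $1-1/(300H)$ is proper and has cover at
least $1$.
\end{lemma}
\begin{proof}
Consider a machine with speed $s$ and work $W$, and let $\ell_0$ be the lowest
level of its slots. Its slots have distinct levels in $[\ell_0,\ell_0+2]$, so
$s\le16^{\ell_0}(273(H+300k)+17)\le300H\cdot16^{\ell_0}$. Hence
\begin{equation}\label{eq:near}
W>s-16^{\ell_0}.
\end{equation}

We first show that the levels are correct. Give weight $2^\ell$ to each job
and each slot of level $\ell$. Suppose that on some machine the numbers of
jobs and slots differ at some level, and let $\ell$ be the highest such level.
We claim that the jobs of this machine weigh strictly more than its slots.

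If there are more jobs than slots at level $\ell$, the claim holds because the
lower slots weigh less than $2^\ell$ in total. Otherwise, the machine has a
slot but no job at level $\ell$, and $\ell\ge\ell_0$. Its jobs above level
$\ell$ exceed the base sizes of the corresponding slots by at most
$272(300k+1)16^\ell$ in total. By~\eqref{eq:near}, its jobs below level $\ell$
have total size at least
\[
16^\ell\bigl(H-272(300k+1)-1\bigr)\ge16^\ell H/2 .
\]
The size of each of these jobs is at most $2H\cdot8^{\ell-1}$ times its
weight. So they weigh at least $2^{\ell+1}$, which is more than all slots of
the machine up to level $\ell$. This proves the claim.

Thus on every machine the jobs weigh at least as much as the slots. The total
weights of jobs and slots are equal, so equality holds on every machine. Each
machine therefore has exactly one job for each slot, of the right level.

For the colors we use downward induction on $i=k,\dots,1$. Suppose that all
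slots of colors above $i$ hold jobs of their own color. These are all the jobs
of those colors. Take a machine with a slot of color $i$. All its slots of
even level have color $i$, and all jobs of odd level have color $0$. So none
of its jobs has a higher color than its slot. If one had a lower color, we
would get $W\le s-300\cdot16^{\ell_0}+273\cdot16^{\ell_0}$,
contradicting~\eqref{eq:near}. This completes the induction, and only jobs of
color $0$ remain for the slots of color $0$. The assignment is proper.

Now $W$ and $s$ are both multiples of $16^{\ell_0}$, so~\eqref{eq:near} gives
$W\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Let $\eps\le1/(300H)=1/(3\cdot10^8k)$. If the \textsc{Vector Selection}
instance has a solution, then $\OPT\ge1$, and a $(1+\eps)$-approximation finds
a cover greater than $1-1/(300H)$. If it has no solution, no such cover
exists, by Lemmas~\ref{lem:equiv} and~\ref{lem:rigid}. An EPTAS would
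therefore solve \textsc{Vector Selection} in time $f(k)S^{O(1)}$. With
Lemma~\ref{lem:vs}, this gives the first statement.

For the second, given a small $\eps$, let $k\ge2$ be the largest even integer
with $\eps\le1/(3\cdot10^8k)$. Then $1/\eps\le6\cdot10^8k$. Since
$|I|=S^{O(1)}$, time $O(|I|^{\gamma/\eps})$ is $O(S^{\gamma'k})$ if the
constant $\gamma$ is small enough. This contradicts Lemma~\ref{lem:vs}.
\end{proof}

\section{EPTAS for a bounded speed ratio}\label{sec:eptas}

If the speed ratio is bounded, a nearly optimal partition can be found by
integer programming in fixed dimension, as in~\cite{AAWY,EL}. The obstacle to
monotonicity is that such a program does not know the true works of its
bundles. We construct a range on which it knows exactly between which two
powers of $1+\delta$ each true work lies. We use Lenstra's
theorem~\cite{Len} that a mixed integer linear program with $K$ integer
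variables can be solved in time $f(K)$ times a polynomial in its length.

\begin{theorem}\label{th:eptas}
For all $\rho\ge1$ and $0<\eps\le1$ there is a deterministic algorithm with
running time $f(\eps,\rho)|I|^{O(1)}$ that is monotone on all inputs, and is a
$(1+\eps)$-approximation whenever $s_{\max}/s_{\min}\le\rho$.
\end{theorem}
\begin{proof}
\emph{The objective.}
Let $w_i$ be the work of machine $i$ rounded down to a power of $1+\delta$,
and put $q=1+\lfloor\log_{1+\delta}m\rfloor$. The \emph{cost} of an assignment
is $\sum_i(s_i/w_i)^q$. For a given partition, the sorted assignment has the
least cost, by the rearrangement inequality. We output the sorted assignment
of the first partition of least cost in a range defined below.

This is monotone. Suppose that $s_i$ rises without changing the order of the
machines, that the choice changes from $\Pi$ to $\Pi'$, and that machine $i$
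loses work. Its rounded work is then no larger in $\Pi'$ than in $\Pi$, so the
cost of $\Pi'$ minus the cost of $\Pi$ has not decreased. This difference was
nonnegative and is now nonpositive. So it is zero both times, which
contradicts the tie-breaking rule. Changes of order are handled as in
Lemma~\ref{lem:mono}.

If the range has a partition with cover $C$, the least cost is at most
$m((1+\delta)/C)^q$. The output then has cover at least $C/(1+\delta)^2$.

\medskip\noindent\emph{Configurations.}
Assume $s_{\max}/s_{\min}\le\rho$. Take an assignment whose loads, in
non-decreasing order, are lexicographically largest. It is optimal. Let $W$ be
its least work, and put $t=\lfloor\log W\rfloor$. No machine with two or more
jobs has work above $2\rho W$. Otherwise we could move its smallest job to the
machine with work $W$, and both new loads would exceed the old load of that
machine. So every job larger than $4\rho2^t$ is alone, and all other bundles
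have work in $[2^t,4\rho2^t]$.

The algorithm tries every $t\in\T$, where $\T$ is now defined for the $n$
original jobs. It makes each job larger than $4\rho2^t$ a bundle of its own.
It merges the jobs smaller than $\delta2^t$ into jobs with size in
$[\delta2^t,2\delta2^t)$, and at most one smaller job. The jobs that are not
set aside fall into $O(\delta^{-1}\log(\rho/\delta))$ classes, as defined in
Section~\ref{sec:family}. Sizes within a class differ by a factor less than
$1+\delta$. A \emph{configuration} is a nonzero vector $c=(c_h)$ of job counts
for these classes, with sum at most $5\rho/\delta$. Let $K=K(\eps,\rho)$ bound
the number of configurations.

For the correct $t$, the cutting rule changes each work of the above
assignment by at most $2\delta2^t$. Every bundle that is not set aside then
has a configuration. Let $x_c$ be the number of bundles with configuration
$c$. Any partition with these multiplicities has cover at least
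$(1-2\delta)\OPT/(1+\delta)$.

\medskip\noindent\emph{The range.}
A \emph{template} consists of $t$ and two vectors $y,y'$ indexed by
configurations. Their entries are at most $m$ and have the form $g2^e$, for
integers $0\le g<2(K+1)$ and $e\ge0$. By a fixed rule, the template forms
$y_c$ bundles of each configuration $c$ from the smallest jobs of the classes,
and $y_c'$ such bundles from the largest jobs. It is discarded if there are
too few jobs. The unused jobs are called \emph{middle} jobs. Let $p_h^-$ and
$p_h^+$ be the least and greatest size of a middle job in class $h$.

A configuration $c$ is \emph{safe} if every class it uses has a middle job,
and the interval
\begin{equation}\label{eq:safe}
\Bigl(\sum_hc_hp_h^-,\ \sum_hc_hp_h^+\Bigr]
\end{equation}
contains no power of $1+\delta$. All bundles of middle jobs with a given safe
configuration have the same rounded work. A \emph{completion} is a vector $z$
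of multiplicities of safe configurations that uses exactly the middle jobs and
brings the number of bundles to $m$. Its bundles are also formed by a fixed
rule. The range consists of all pairs of a template and a completion, in
lexicographic order.

We show that the multiplicities $x$ occur in the range. If $x_c\le K$, put
$a_c=z_c=y_c=0$ and $y_c'=x_c$. Otherwise, let $a_c$ be the largest power of
two not exceeding $x_c/(K+1)$, and write
\[
x_c=g_ca_c+z_c,\qquad 0\le z_c<a_c,\qquad K+1\le g_c<2(K+1).
\]
For $\tau=0,\dots,K$, setting $y_c=\tau a_c$ and $y_c'=(g_c-\tau)a_c$ for
these configurations gives a template with $y+z+y'=x$. Its middle jobs in
class $h$ occupy the places $\tau A_h+1,\dots,\tau A_h+Z_h$ in sorted order,
where $A_h=\sum_cc_ha_c$ and $Z_h=\sum_cc_hz_c\le A_h$. So in each class, the
middle jobs for $\tau$ all precede those for $\tau+1$.

Fix $c$ with $z_c>0$. Its $K+1$ intervals~\eqref{eq:safe} are therefore
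disjoint. All their endpoints lie within a factor less than $1+\delta$ of each
other, so at most one of the intervals contains a power of $1+\delta$. Each
configuration thus excludes at most one value of $\tau$. For some $\tau$, all
$c$ with $z_c>0$ are safe, and $z$ is a completion. The output has cover at
least $(1-2\delta)\OPT/(1+\delta)^3\ge\OPT/(1+\eps)$.

\medskip\noindent\emph{Running time.}
The number of templates is at most $|\T|\,(2(K+1)(1+\log m))^{2K}$. This is
$f(K)n^{O(1)}$, since $(1+\log m)^{2K}\le (2K)^{O(K)}m$. For a fixed template,
the number of bundles of each rounded work is an affine function of $z$.
Assigning the bundles to the machines at least cost is a transportation
problem with these numbers as supplies. It has an integral optimum whenever
$z$ is integral, so its variables may be continuous. The least cost is hence
the value of a mixed integer program with at most $K$ integer variables, whose
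length is polynomial in $|I|$, $K$ and $1/\eps$. At most $K$ further programs
find the lexicographically first optimal completion.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{AAWY} N. Alon, Y. Azar, G. J. Woeginger and T. Yadid. Approximation
schemes for scheduling on parallel machines. \emph{J. Scheduling} 1, 1998.
\bibitem{AAS} N. Andelman, Y. Azar and M. Sorani. Truthful approximation
mechanisms for scheduling selfish related machines. \emph{STACS}, 2005.
\bibitem{AT} A. Archer and \'E. Tardos. Truthful mechanisms for one-parameter
agents. \emph{FOCS}, 2001.
\bibitem{AE} Y. Azar and L. Epstein. Approximation schemes for covering and
scheduling on related machines. \emph{APPROX}, 1998.
\bibitem{CKS} G. Christodoulou, A. Kov\'acs and R. van Stee. A truthful
constant approximation for maximizing the minimum load on related machines.
\emph{Theoret. Comput. Sci.}, 2013.
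\bibitem{DDDR} P. Dhangwatnotai, S. Dobzinski, S. Dughmi and T. Roughgarden.
Truthful approximation schemes for single-parameter agents. \emph{SIAM J.
Comput.} 40, 2011.
\bibitem{EW} F. Eisenbrand and R. Weismantel. Proximity results and faster
algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans.
Algorithms} 16, 2020.
\bibitem{EL} L. Epstein and A. Levin. An efficient polynomial time
approximation scheme for load balancing on uniformly related machines.
arXiv:1202.4072.
\bibitem{ELS} L. Epstein, A. Levin and R. van Stee. A unified approach to
truthful scheduling on related machines. \emph{SODA}, 2013. arXiv:1207.3523.
\bibitem{ES} L. Epstein and J. Sgall. Approximation schemes for scheduling on
uniformly related and identical parallel machines. \emph{Algorithmica} 39,
2004.
\bibitem{EvS} L. Epstein and R. van Stee. Covering selfish machines.
arXiv:cs/0610026. Journal version: Maximizing the minimum load for selfish
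agents, \emph{Theoret. Comput. Sci.} 411, 2010.
\bibitem{FHRV} M. R. Fellows, D. Hermelin, F. Rosamond and S. Vialette. On the
parameterized complexity of multiple-interval graph problems. \emph{Theoret.
Comput. Sci.} 410, 2009.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have
strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
\bibitem{J10} K. Jansen. An EPTAS for scheduling jobs on uniform processors:
using an MILP relaxation with a constant number of integral variables.
\emph{SIAM J. Discrete Math.} 24, 2010.
\bibitem{J26} K. Jansen. An EPTAS for makespan minimization on uniform
machines. arXiv:2612.07761, 2026.
\bibitem{Len} H. W. Lenstra, Jr. Integer programming with a fixed number of
variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem{Sch} T. J. Schaefer. The complexity of satisfiability problems.
\emph{STOC}, 1978.
\bibitem{Woe} G. J. Woeginger. A polynomial-time approximation scheme for
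maximizing the minimum machine completion time. \emph{Oper. Res. Lett.} 20,
1997.
\end{thebibliography}

\end{document}
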